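\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,tikz}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{theoremN}{Theorem}[section]
\newtheorem{lemmaN}[theoremN]{Lemma}
\theoremstyle{definition}
\newtheorem{definitionN}[theoremN]{Definition}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\PP}[1]{\langle\langle #1\rangle\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sR}{\mathsf{R}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Conf}{Conf}

\title[Chord Angles and the Links-Quivers Correspondence]
{Chord Angles and the Links-Quivers Correspondence for Rational Tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Higgins expressed the quiver of a rational tangle through winding numbers in
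the 3-punctured plane and its second configuration space. We give a short
proof of his theorem, directly from the twist rules that define the colored
Poincar\'e polynomials. The quiver is read off from the directions of the
chords of an arc, rounded to the nearest multiple of $\pi$.
\end{abstract}

\keywords{colored HOMFLY-PT polynomial, rational tangles, Links-Quivers,
winding numbers}

\maketitle
\tableofcontents

\section{Introduction}

The Links-Quivers Correspondence of Kucharski, Reineke, Sto\v si\'c, and
Su\l kowski \cite{KRSS17,KRSS19} asks for one symmetric matrix and a few
vectors that determine the $\Lambda^j$-colored HOMFLY-PT polynomials of a link
for all $j$ at once. For rational tangles and links, Sto\v si\'c and Wedrich
\cite{SW21} produced such data by an algebraic recursion. Higgins \cite{H26}
then found geometric formulas in the case of tangles. These underlie his
treatment of rational links \cite{H26b}, which has since been applied to tails
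of colored HOMFLY-PT polynomials \cite{BGHPZ26}. Our purpose is to give a
simpler proof of the main theorem of \cite{H26}.

Let $\tau_{u/v}$ be a positive rational tangle. The Poincar\'e polynomial
$\PP{\tau_{u/v}}_j$ of its $j$-colored HOMFLY-PT complex is a combination of
webs $X[j,0],\dots,X[j,j]$ with coefficients in
$\mathbb{Z}[q^{\pm1},a^{\pm1},t^{\pm1}]$. The tangle also determines a planar
diagram $\cD(\tau_{u/v})$, in which an arc $\alpha$ winds among three punctures
and crosses two vertical lines at points $\xi_1,\dots,\xi_{u+v}$.

\begin{theorem}[Higgins]\label{intro}
The series $\mathcal{P}(\tau_{u/v})=\sum_{j\ge0}\PP{\tau_{u/v}}_j$ has the
quiver form
\begin{equation}\label{quiver}
\sum_{\bd\in\mathbb{N}^{u+v}}
q^{S\cdot\bd+\bd\cdot Q\cdot\bd^t}a^{A\cdot\bd}t^{T\cdot\bd}
\qb{k}{d_1,\dots,d_u}\qb{j-k}{d_{u+1},\dots,d_{u+v}}X[j,k],
\end{equation}
where $j=d_1+\dots+d_{u+v}$ and $k=d_1+\dots+d_u$. The vectors $S,A,T$ and the
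symmetric matrix $Q$ are given by winding numbers of loops in
$\cD(\tau_{u/v})$ about the punctures and, for $Q$, about the diagonal of the
second configuration space.
\end{theorem}

Theorem \ref{main} contains the explicit formulas.

The proof in \cite{H26} takes as input Wedrich's geometric model \cite{W16},
which gives differences of gradings between generators. It shows that $Q$ is
symmetric by comparing cycles in the configuration space. It then matches the
grading differences for three local moves, with subcases for the type of
puncture and the positions of the remaining points.

We instead write down the grading of each generator. Lift the direction of the
chord between two points of $\alpha$ to a real number, in units of $\pi$, and
round it to the nearest integer. The grading is a sum of such integers over
pairs of points, which explains why it is quadratic. A twist turns part of the
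diagram rigidly through the angle $\pi$, so its effect on chords can be read
off at once, and it reproduces the twist rules. Along the way we obtain
\[
Q_{im}=N_{im}-A_i-A_m,
\]
where $N_{im}$ is the rounded angle of the chord from $\xi_i$ to $\xi_m$, and
$A_i$ is the rounded angle of the chord from $\xi_i$ to the end of $\alpha$.
In particular, the symmetry of $Q$ needs no separate argument. The proof uses
the twist rules and MacMahon's inversion formula. It does not use Wedrich's
geometric model, the theorem of \cite{SW21}, or the lemmas proved in
\cite{H26}.

\bigskip
\noindent\textbf{Relation to Earlier Work.}
The diagrams, the description of generators as tuples of intersection points,
and the idea of following these points through a twist are Wedrich's
\cite[Section 4]{W16}. His model is in turn related to Bigelow's \cite{B02}.
Induction on twists is also the method of \cite{SW21}. The use of inversions
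to collect generators into multinomials comes from \cite{H26}. The lifted chord
angle is the device from Hopf's proof of the Umlaufsatz \cite{Ho35}. What we
add is the grading by rounded chord angles and the proof that it leads to.

\bigskip
\noindent\textbf{Structure of Paper.}
Section \ref{bg} fixes conventions and Section \ref{statement} states the
theorem. The whole proof is in Section \ref{proof}, and Section \ref{examples}
gives two examples.

\section{Background}\label{bg}

\subsection{Some Quantum Algebra}

Put $(q^2;q^2)_n=\prod_{r=1}^n(1-q^{2r})$. An \emph{inversion} of a word in an
ordered alphabet is a pair of positions whose letters are in strictly
decreasing order. MacMahon's formula \cite[Proposition 1.7.1]{St12} says that
\begin{equation}\label{mac}
\qb{n}{d_1,\dots,d_m}:=\frac{(q^2;q^2)_n}{(q^2;q^2)_{d_1}\cdots(q^2;q^2)_{d_m}}
=\sum_x q^{2\inv(x)},
\end{equation}
where $n=d_1+\dots+d_m$ and $x$ runs over the words with $d_i$ copies of the
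$i$th letter. We write $\qb{h}{k}_+=\qb{h}{k,h-k}$, and $\qb{h}{k}^-$ for the
same polynomial in $q^{-1}$.

\subsection{Rational Tangles}\label{tangles}

Positive rational tangles arise from the trivial tangle $\tau_{0/1}$ by top
twists $\sT\tau_{u/v}=\tau_{(u+v)/v}$ and right twists
$\sR\tau_{u/v}=\tau_{u/(u+v)}$, beginning with a top twist.

A \emph{diagram} consists of the following objects in the plane:
\begin{itemize}
\item two vertical lines, $l_A$ on the left and $l_I$ on the right;
\item punctures $X^+,X^-,Y$, one in each of the three regions cut out by these
lines;
\item a smooth embedded arc $\alpha$ from $X^-$ to $X^+$ that misses $Y$ and is
transverse to the lines.
\end{itemize}
The middle puncture is also called $Z$. Points of $\alpha\cap l_A$ are
\emph{active}, and points of $\alpha\cap l_I$ are \emph{inactive}. We draw
$\alpha$ so that it crosses a thin band around each vertical in horizontal
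segments.

The diagrams $\cD(\tau_{u/v})$ are defined as follows \cite{W16,H26}. In
$\cD(\tau_{0/1})$ the punctures are $Y,X^-,X^+$ from left to right, and
$\alpha$ is a horizontal segment. A top twist applies the counterclockwise half
twist exchanging the left two punctures. A right twist applies the clockwise
half twist exchanging the right two. The arc is taken in minimal position with
the verticals, so that there are $u$ active and $v$ inactive points. (These are
the intersection numbers of the lifted curves in the double branched cover, a
torus.) The orientation type $X$ of the tangle is $UP$, $OP$, or $RI$ when
$X^+$ is the right, middle, or left puncture, respectively.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.8]
\foreach \s in {0,8}{
\begin{scope}[xshift=\s cm]
\draw[dashed] (0,0) circle (1);
\draw (0,-1.4) node[below]{$l_A$} -- (0,2.1);
\draw (3,-1.4) node[below]{$l_I$} -- (3,2.1);
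\fill (-0.5,0) circle (1.5pt);
\fill (0.5,0) circle (1.5pt);
\fill (3.9,0) circle (1.5pt);
\node at (-0.35,-0.55) {$D$};
\end{scope}}
\draw[thick] (0.98,0.2) -- (3.4,0.2);
\draw[thick] (0.98,-0.2) -- (3.4,-0.2);
\draw[->] (4.6,0.4) -- node[above]{$\sT$} (5.6,0.4);
\begin{scope}[xshift=8cm]
\draw[thick] (-0.98,0.2) to[out=180,in=180,looseness=1.4] (0,1.35);
\draw[thick] (0,1.35) to[out=0,in=180] (3,-0.2) -- (3.4,-0.2);
\draw[thick] (-0.98,-0.2) to[out=180,in=180,looseness=1.6] (0,1.75);
\draw[thick] (0,1.75) to[out=0,in=180] (3,0.2) -- (3.4,0.2);
\end{scope}
\end{tikzpicture}
\caption{A top twist. The parts of $\alpha$ inside $D$ and at the far right are
not drawn.}\label{fig}
\end{figure}

We perform a top twist in the way shown in Figure \ref{fig}. First stretch a
thin strip just to the left of $l_I$ horizontally, so that it is crossed by $v$
long parallel strands. Everything to the left of this strip then fits in a
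round disk $D$ that is centered on $l_A$ and lies to the left of $l_I$. Next
turn $D$ rigidly through the angle $\pi$ counterclockwise, by an isotopy
supported to the left of the band around $l_I$. The $v$ strands are dragged
along. They now leave $D$ on its left, cross $l_A$ once each above $D$, and
continue over $D$ to $l_I$ with no vertical tangent between the two lines.

The result has $u+v$ active and $v$ inactive points, so it is already in
minimal position. A right twist is the mirror image of this operation in a
vertical line. In both cases, the pieces of $\alpha$ that run from one vertical
to the other pass above $Z$.

\subsection{The Twist Rules}

Fix the color $j$ and abbreviate
\[
y=qt^{-1},\qquad z=aq^{-2j}.
\]
The colored HOMFLY-PT complex is defined in \cite{W16} by applying twist rules
term by term. Thus $\PP{\tau_{u/v}}_j$ is obtained from
$\PP{\tau_{0/1}}_j=UP[j,0]$ by applying, for each twist, one of the linear maps
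\begin{align}
\sT X[j,k]&=\sum_{h=k}^{j}y^hz^{\epsilon k+\epsilon'h}q^{k^2}
\qb{h}{k}_+X'[j,h],\label{Trule}\\
\sR X[j,k]&=\sum_{h=0}^{k}y^hz^{\epsilon k+\epsilon'h}q^{k(2j-k)}
\qb{j-h}{k-h}^-X'[j,h].\label{Rrule}
\end{align}
Here $X$ and $X'$ are the orientation types before and after the twist. We put
$\epsilon=1$ if $X=OP$, that is, if $Z=X^+$, and $\epsilon=0$ otherwise. The
number $\epsilon'$ is defined in the same way from $X'$. Taking $X=UP,OP,RI$
gives the six rules listed in \cite[Section 2.3]{H26}. (The factor $q^{q^2}$
printed there in the third rule should be $q^{k^2}$; compare \cite{SW21}.)

We write $F_j\doteq G_j$ if $F_j=y^{bj}z^{cj}q^{ej^2}G_j$ for some integers
$b,c,e$ that do not depend on $j$. This is an overall shift of the gradings in
each color. In \eqref{quiver}, it amounts to adding a constant to all entries
of each of $S,A,T,Q$.

\section{The Main Theorem}\label{statement}

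\subsection{Setting Up the Theorem}

Number the active points $\xi_1,\dots,\xi_u$ and the inactive points
$\xi_{u+1},\dots,\xi_{u+v}$, each from bottom to top. Let $\delta_i$ be $1$ if
$\xi_i$ is active and $0$ otherwise. Let $\xi_\omega$ be the last of these
points on $\alpha$ before $X^+$.

\begin{definitionN}
A \emph{generator} of color $j$ and weight $k$ is a word $x=x_1\cdots x_j$ made
of $k$ active points followed by $j-k$ inactive points, with repetitions
allowed. We draw it as points $p_1,\dots,p_j\in\alpha$ whose horizontal
coordinates strictly increase, with $p_r$ on the horizontal segment through
$x_r$.
\end{definitionN}

Let $M=\mathbb{C}\setminus\{X^+,X^-,Y\}$, and let $\Conf^2$ denote the space of
unordered pairs of distinct points. The following are, up to homotopy, the
loops of \cite[Section 3.1]{H26}.

\begin{definitionN}
The loop $\gamma_{i,m}$ in $M$ follows $\alpha$ from $\xi_i$ to $\xi_m$. It
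returns along the verticals, crossing from one to the other above $Z$ if
necessary. Put $\gamma_i=\gamma_{i,\omega}$.

The loop $\tilde\gamma_{m,i}$ in $\Conf^2(M)$ starts at the generator with
letters $\xi_i,\xi_m$ in the order of their indices. It travels within
$\Conf^2(\alpha)$ to the generator $\xi_i\xi_i$. It returns by moving one of
the two points back to $\xi_m$ vertically, crossing above $Z$ if necessary, so
that the pair keeps its left-to-right order.
\end{definitionN}

For a puncture $W$, let $\Psi_W$ be the winding number about $W$. For a set of
punctures, take the sum. Let $\Phi$ be the exponent sum of the 2-strand braid
traced by a loop in $\Conf^2(M)$, that is, the number of half turns made by the
line through the two points. As in \cite{H26}, both $\Psi$ and $\Phi$ count
\emph{clockwise} turns positively.

\subsection{The Formulas}

\begin{theoremN}[Higgins \cite{H26}]\label{main}
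For a positive rational tangle $\tau_{u/v}$, define
\begin{align*}
S_i=-T_i&=\Psi_{\{X^\pm,Y\}}(\gamma_i)+\delta_i-\delta_\omega,\\
A_i&=2\Psi_{X^+}(\gamma_i)+\epsilon(\delta_i-\delta_\omega),\\
Q_{ii}&=(\Psi_{\{X^-,Y\}}-3\Psi_{X^+})(\gamma_i)
-2\epsilon(\delta_i-\delta_\omega),\\
Q_{im}&=Q_{ii}+\Phi(\tilde\gamma_{m,i})-2\Psi_{X^+}(\gamma_{m,i})
+\epsilon(\delta_i-\delta_m).
\end{align*}
Then $Q$ is symmetric, and $\PP{\tau_{u/v}}_j$ agrees, up to $\doteq$, with the
part of \eqref{quiver} in which $d_1+\dots+d_{u+v}=j$.
\end{theoremN}

\begin{note}
In the notation of \cite{H26}, $\epsilon=\delta_{Z,X^+}$ and
$\delta_i-\delta_m=\delta_{i,A}\delta_{m,I}-\delta_{i,I}\delta_{m,A}$.
Absorbing the shift into $S,A,T,Q$ gives Theorem \ref{intro}. Setting $t=-1$
gives the quiver form of the colored HOMFLY-PT polynomials.
\end{note}

\section{Proof of Main Theorem}\label{proof}

\subsection{Rounded Angles}

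Measure the direction of an unoriented line counterclockwise from the
horizontal, in units of $\pi$, as an element of $\mathbb{R}/\mathbb{Z}$. When
the line moves, lift its direction continuously to $\mathbb{R}$. The
\emph{rounded angle} is the integer nearest to the lift, with half-integers
rounded down. Since half-integers correspond to vertical lines, we have the
following rule.

\medskip
\noindent\textbf{Passing rule.}
\emph{The rounded angle of a moving line is constant while the line is not
vertical. For the line through two moving points, it increases by $1$ when the
upper point passes the lower one from right to left. At the moment of passing
it has the smaller of the two values.}
\medskip

For interior points $p,p'$ of $\alpha$, consider the line through $p$ and $p'$,
or the tangent line if $p=p'$. Its direction is a continuous function on an
open square, because $\alpha$ is smooth and embedded. Choose a continuous lift
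and let $n(p,p')$ be the rounded angle. Exchanging $p$ and $p'$ gives a second
lift that agrees with the first on the diagonal, so $n(p,p')=n(p',p)$.
Likewise, for each puncture $W$, lift the direction of the line through $p$ and
$W$ continuously in $p$, and let $n_W(p)$ be the rounded angle. Put
\[
N_{im}=n(\xi_i,\xi_m),\qquad B_i=n_{X^+}(\xi_i).
\]

\begin{definitionN}
The \emph{grading} of a generator $x$ of weight $k$, drawn as
$p_1,\dots,p_j$, is the monomial
\[
g(x)=y^{\,k+\sum_r n(p_r,p_r)}\;z^{\,\sum_r n_{X^+}(p_r)}\;
q^{\,\sum_{r,s}n(p_r,p_s)}.
\]
The last sum is over all $j^2$ ordered pairs. Let $c_k(\cD)$ be the sum of
$g(x)$ over the generators of color $j$ and weight $k$ in the diagram $\cD$.
\end{definitionN}

By the passing rule, $g(x)$ does not depend on how $x$ is drawn. Each lift is
unique up to an additive integer, so a different choice of lifts changes all
gradings by a common factor of the kind allowed by $\doteq$.

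\subsection{The Effect of a Twist}

\begin{lemmaN}\label{twist}
For $\cD=\cD(\tau_{u/v})$, the following hold.
\begin{enumerate}
\item[(a)] $\PP{\tau_{u/v}}_j\doteq\sum_{k=0}^j c_k(\cD)\,X[j,k]$.
\item[(b)] The integer $\sum_W n_W(\xi_i)-2N_{ii}-\delta_i$ does not depend on
$i$.
\end{enumerate}
\end{lemmaN}

\begin{proof}
We induct on the number of twists. The diagram $\cD(\tau_{0/1})$ has a single
intersection point, which is inactive, and all its rounded angles can be taken
to be $0$. Both claims hold there.

Let $\cD'$ be the top twist of an arbitrary diagram $\cD$, performed as in
Section \ref{tangles}, and carry the lifts continuously through the isotopy.
The initial stretching preserves verticality, so it changes no rounded angle.

Take a generator $x$ of $\cD$ of weight $k$ and an integer $h$ with
$k\le h\le j$. During the twist, the $k$ active points of $x$ are \emph{turned}
with the disk $D$, and the inactive points do not move. Afterwards, let the
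leftmost $h-k$ inactive points \emph{slide} along the strands into the band
around $l_A$, keeping their left-to-right order. They arrive above $D$, and we
may interleave them with the $k$ turned points in any way. The other $j-h$
points are \emph{fixed}. The result is a generator $x'$ of $\cD'$ of weight
$h$. Every such generator arises exactly once: to recover $x$, slide its active
points above $D$ back to the band around $l_I$ and turn $D$ back.

The table records the change in the quantities attached to one point $p$. Here
$\delta$ is $1$ for an active point and $0$ for an inactive one, and the
punctures are named by their positions before the twist.
\[
\begin{array}{l|cc|ccc}
 & n(p,p) & \delta & n_{\mathrm{left}}(p) & n_{\mathrm{middle}}(p)
 & n_{\mathrm{right}}(p)\\ \hline
\text{turned} & 1 & 0 & 1 & 1 & 0\\
\text{slid} & 0 & 1 & 1 & 0 & 0\\
\text{fixed} & 0 & 0 & 0 & 0 & 0
\end{array}
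\]
Indeed, a line determined inside $D$ turns through the angle $\pi$. The only
other line in the table that becomes vertical joins a sliding point to the
puncture it passes over. That puncture is the new middle one, which was
previously on the left.

In each row, the last three entries add up to twice the first plus the second.
Hence (b) passes from $\cD$ to $\cD'$. The table also shows that, from $g(x)$
to $g(x')$, the exponent of $y$ increases by $h$. The exponent of $z$ increases
by $h$, $k$, or $0$ when $X^+$ was on the left, in the middle, or on the right.
In all cases this increase is $\epsilon k+\epsilon'h$.

Now consider the exponent of $q$. Each of the $k^2$ ordered pairs of turned
points gains $1$. The other points keep their left-to-right order and never
have a vertical tangent, so pairs of them gain nothing. A turned point stays to
the left of each of the other points unless that point slides over it, and then
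the pair gains $1$ in each of its two orders. The number of such passes is the
number of inversions of the interleaving, read as a word in the alphabet
$\text{turned}<\text{slid}$. Summing over interleavings with \eqref{mac} gives
\begin{equation}\label{step}
c_h(\cD')=\sum_{k\le h}y^hz^{\epsilon k+\epsilon'h}q^{k^2}\qb{h}{k}_+c_k(\cD).
\end{equation}
This is the rule \eqref{Trule}.

For a right twist, reflect the diagrams in a vertical line. Reflection
exchanges active and inactive points and negates the rounded angle of every
non-vertical line. It therefore preserves (b) and replaces each grading $g$ by
$y^jg^{-1}$. So it replaces $c_k$ by $y^j\,\overline{c_{j-k}}$, where the bar
inverts $y,z,q$. Applying \eqref{step} to the reflected diagrams, with $j-k$
and $j-h$ in place of $k$ and $h$, we find
\[
c_h(\cD')=\sum_{k\ge h}y^{h-j}z^{\epsilon(k-j)+\epsilon'(h-j)}q^{-(j-k)^2}
\qb{j-h}{k-h}^-c_k(\cD).
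\]
This is the rule \eqref{Rrule} multiplied by
$y^{-j}z^{-(\epsilon+\epsilon')j}q^{-j^2}$, which completes the induction.
\end{proof}

\subsection{The Quiver Form}

From now on, choose the lifts so that $N_{\omega\omega}=0$ and
$n_W(\xi_\omega)=0$ for every puncture $W$.

Let $x$ be a generator with $d_i$ letters equal to $\xi_i$, and move each $p_r$
horizontally onto $x_r$. For $r<s$, the passing rule shows that $n(p_r,p_s)$
drops by $1$ if $x_r$ lies above $x_s$ on the same vertical, and is unchanged
otherwise. The pairs that drop are exactly the inversions of $x$. Therefore
\[
g(x)=y^{\sum_i(N_{ii}+\delta_i)d_i}\,z^{B\cdot\bd}\,
q^{\bd\cdot N\cdot\bd^t+2\inv(x)}.
\]
Fix $\bd$ and sum over the active and inactive parts of $x$ separately. By
\eqref{mac}, the factors $q^{2\inv(x)}$ add up to the product of the two
multinomials in \eqref{quiver}. Since $j=\sum_i d_i$, we also have
\[
z^{B\cdot\bd}=a^{B\cdot\bd}\,q^{-\sum_{i,m}(B_i+B_m)d_id_m}.
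\]
After division by $y^{\delta_\omega j}$, Lemma \ref{twist}(a) thus gives the
quiver form \eqref{quiver}, up to $\doteq$, with the data
\begin{equation}\label{data}
S_i=-T_i=N_{ii}+\delta_i-\delta_\omega,\qquad A_i=B_i,\qquad
Q_{im}=N_{im}-B_i-B_m.
\end{equation}
This matrix $Q$ is symmetric because $N$ is.

\subsection{Comparison with Winding Numbers}

It remains to check that \eqref{data} agrees with the formulas of Theorem
\ref{main}. If a line returns to its initial direction, the number of clockwise
half turns it has made is the total decrease of its rounded angle. We apply
this observation twice.

First follow the line from a puncture $W$ to a point moving around
$\gamma_{i,m}$. Along $\alpha$, the rounded angle goes from $n_W(\xi_i)$ to
$n_W(\xi_m)$. On the way back it changes only if $W=Z$ and the point passes
over $Z$, and then it increases by $\delta_i-\delta_m$. Hence
\begin{equation}\label{psi}
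2\Psi_W(\gamma_{i,m})=n_W(\xi_i)-n_W(\xi_m)-\delta_{W,Z}(\delta_i-\delta_m).
\end{equation}

Next follow the line through the two points of $\tilde\gamma_{m,i}$. The
starting generator has no inversion, so its rounded angle is $N_{im}$. The path
in $\Conf^2(\alpha)$ takes this to $N_{ii}$, and on the way back the line is
never vertical. Hence
\begin{equation}\label{phi}
\Phi(\tilde\gamma_{m,i})=N_{im}-N_{ii}.
\end{equation}

Take $m=\omega$ in \eqref{psi}. The case $W=X^+$ gives the first identity
below, and the sum over all $W$ gives the second, by Lemma \ref{twist}(b):
\[
B_i=2\Psi_{X^+}(\gamma_i)+\epsilon(\delta_i-\delta_\omega),\qquad
N_{ii}=\Psi_{\{X^\pm,Y\}}(\gamma_i).
\]
Substituting these into \eqref{data} yields the stated formulas for $S_i$,
$T_i$, $A_i$, and $Q_{ii}=N_{ii}-2B_i$. Finally, \eqref{data}, \eqref{psi}, and
\eqref{phi} give
\[
Q_{im}-Q_{ii}=(N_{im}-N_{ii})-(B_m-B_i)
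=\Phi(\tilde\gamma_{m,i})-2\Psi_{X^+}(\gamma_{m,i})
+\epsilon(\delta_i-\delta_m).
\]
This proves Theorem \ref{main}. \qed

\section{Examples}\label{examples}

\subsection{The Tangles $\tau_{u/1}$}

Here $\tau_{u/1}=\sT^u\tau_{0/1}$, and $X^+$ stays on the right, so $B=0$.
Renumber the active points so that $\xi_i$ is the one created by the $i$th
twist. For $i\le m\le u$, the chord from $\xi_i$ to $\xi_m$ has rounded angle
$0$ when $\xi_m$ is created, and it is turned by each of the remaining $u-m$
twists. Chords to the inactive point $\xi_{u+1}$ are never vertical. Thus
\eqref{data} gives
\[
S_i=-T_i=u-i+1,\qquad A_i=0,\qquad Q_{im}=\max\{u-\max(i,m),\,0\},
\]
in agreement with \cite[Section 6.1]{H26}.

\subsection{The Tangle $\tau_{1/2}$}

For $\tau_{1/2}=\sR\sT\tau_{0/1}$, the punctures are $X^-,X^+,Y$ from left to
right. The arc crosses $l_A$ at $\xi_1$, passes above $X^+$, and crosses $l_I$
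at $\xi_3$. It then turns clockwise around $Y$ and reaches $X^+$ through
$\xi_2=\xi_\omega$. The rounded angles and the resulting data are
\[
N=\begin{bmatrix}1&1&1\\1&0&0\\1&0&1\end{bmatrix},\qquad
A=B=\begin{bmatrix}1\\0\\0\end{bmatrix},\qquad
S=\begin{bmatrix}2\\0\\1\end{bmatrix},\qquad
Q=\begin{bmatrix}-1&0&0\\0&0&0\\0&0&1\end{bmatrix}.
\]
For $j=2$, formula \eqref{quiver} becomes
\[
\bigl(1+y(q+q^3)+y^2q^4\bigr)OP[2,0]+\bigl(y^2zq^3+y^3zq^4\bigr)OP[2,1]
+y^4z^2q^4\,OP[2,2].
\]
This is also what \eqref{Rrule} gives when applied to
$\PP{\tau_{1/1}}_2=UP[2,0]+y\,UP[2,1]+y^2\,UP[2,2]$.

\end{document}
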